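\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\re}{\mathbb R}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Eigenfunctions near glancing in finite smoothness]{Eigenfunctions near the glancing set of a hypersurface of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $u$ be a normalized solution of $(-h^2\Delta_g-1)u=0$ on a compact manifold and let $H$ be an interior hypersurface of class $C^r$. For every $r>1$ and $s\ge0$ we find the sharp rate of growth of $(1+h^2\Delta_H)_+^su|_H$ in $L^2(H)$, with no assumption on the geometry of $H$. This quantity is bounded for all such $H$ if and only if $s\ge r/(4(r-1))$ and $r\ge(3+\sqrt{41})/8$. We also find the sharp rates for the normal derivative. For smooth $H$ it follows that every power $s>1/4$ suffices, and that the conjectured power $1/4$ does not.
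\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $d\ge2$ and put $P=-h^2\Delta_g-1$, $0<h<1$, with Dirichlet or Neumann conditions if $\partial M\ne\emptyset$. By an eigenfunction we mean a solution of $Pu=0$ with $\|u\|_{L^2(M)}=1$. We ask how large the restriction of $u$ to a hypersurface can be near the glancing set, and how the answer depends on the smoothness of the hypersurface.

We write $C^r=C^{j,r-j}$, where $j$ is the integer with $j<r\le j+1$; thus $C^2$ means $C^{1,1}$. A \emph{$C^r$ interior hypersurface} is a compact embedded $C^r$ hypersurface $H$ without boundary which is disjoint from $\partial M$. Its Laplacian $\Delta_H\le0$ is defined by the Dirichlet form of the induced metric, and we set
$$B=1+h^2\Delta_H.$$
Glancing corresponds to $B=0$. When normal derivatives appear, we assume that $H$ has a continuous unit normal $\nu$.

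For smooth $H$, eigenfunctions satisfy the sharp bounds
\begin{equation}\label{e:old}
\|u|_H\|_{L^2(H)}\le Ch^{-1/4},\qquad \|h\partial_\nu u|_H\|_{L^2(H)}\le C.
\end{equation}
The first is due to Tataru \cite{Tat} and Burq--G\'erard--Tzvetkov \cite{BGT}, and the work of Blair \cite{Bl} extends it to $H\in C^{2,1}$. For the second, see \cite{Tat}, Christianson--Hassell--Toth \cite{CHT} and Tacy \cite{T}.

Weights adapted to the glancing set appear in Tataru's trace theorems for the wave equation \cite{Tat}. For eigenfunctions they were studied by Galkowski \cite{G}, whose paper is our starting point. His Theorem 1 states that
\begin{equation}\label{e:main}
\|B_+^su|_H\|_{L^2(H)}\le C
\end{equation}
for $s>1/4$, provided that $H$ is smooth and either curved or totally geodesic. For general smooth $H$, his Theorem 2 treats the spectral region $B\ge h^{2/3}$ and includes a companion bound for $h\partial_\nu u$ with the power $s-1/2$. He shows that no $s<1/4$ is possible, and conjectures that $\max(B,h)^{1/4}u|_H$ is bounded for every smooth $H$ \cite[Remark 1]{G}.

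\subsection{Results}
We show that $1/4$ is the limit of a family of critical powers, one for each degree of smoothness. For $1<r<\infty$ let
$$s_r=\frac{r}{4(r-1)},\qquad \rho=1-\frac1r,\qquad \rho'=\min\Big(\rho,\frac23\Big),\qquad r_*=\frac{3+\sqrt{41}}8=1.175\ldots$$

\begin{theorem}\label{t:simple}
Let $d\ge2$, $r>1$ and $s\ge0$. The bound \eqref{e:main} holds for the eigenfunctions of every $M$ of dimension $d$ and every $C^r$ interior hypersurface $H\subset M$ if and only if $s\ge s_r$ and $r\ge r_*$.
\end{theorem}

The critical power is therefore attained when $r\ge r_*$, while for $r<r_*$ no power is large enough. The upper bound is a case of the next theorem, which covers both sides of the glancing set, the normal derivative, and spectral clusters. Put
$$\Lambda_\rho=\min(|B|,1)+h^\rho.$$

\begin{theorem}\label{t:general}
Let $H$ be a $C^r$ interior hypersurface, $r>1$, and let $s\ge0$ and $\psi\in\mathcal S(\re)$. If $u=\psi(P/h)v$ with $\|v\|_{L^2(M)}\le1$, then
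\begin{align}
\|\Lambda_\rho^s\,u|_H\|_{L^2(H)}&\le Ch^{\rho(\min(s,\,s_r,\,r+1/2)-s_r)},\label{e:D}\\
\|\Lambda_{\rho'}^{s-1/2}\,h\partial_\nu u|_H\|_{L^2(H)}&\le Ch^{\rho'(\min(s,\,s_r,\,r)-s_r)}.\label{e:N}
\end{align}
\end{theorem}

Note that $\rho s_r=1/4$, that $s_r\le r+1/2$ exactly when $r\ge r_*$, and that $s_r\le r$ exactly when $r\ge5/4$. Whenever the right side of \eqref{e:D} or \eqref{e:N} is unbounded, the following examples show that it cannot be improved by any prescribed factor tending to zero.

\begin{theorem}\label{t:sharp}
Let $r>1$, $0<\rho_1\le\rho$, and let $\epsilon(h)\to0$ as $h\to0$. There are a $C^r$ hypersurface in $S^2\times\mathbb T^{d-2}$ and a sequence of eigenfunctions with $h\to0$ such that, for $\sigma=h^{\rho_1}$ and with norms in $L^2(H)$,
\begin{align}
\|1_{[\sigma/2,2\sigma]}(B)u\|&\ge\epsilon(h)\sigma^{-s_r},&
\|1_{[\sigma/2,2\sigma]}(B)h\partial_\nu u\|&\ge\epsilon(h)\sigma^{\frac12-s_r},\label{e:low1}\\
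\|1_{[1/2,1]}(B)u\|&\ge\epsilon(h)h^{r-\frac34-\frac1{2r}},&
\|1_{[1/2,1]}(B)h\partial_\nu u\|&\ge\epsilon(h)h^{r-\frac54}.\label{e:low2}
\end{align}
\end{theorem}

Theorems \ref{t:general} and \ref{t:sharp} imply Theorem \ref{t:simple}. The same construction identifies all monotone weights.

\begin{corol}\label{c:weights}
Let $w\ge0$ be nondecreasing on $\re$ and zero on $(-\infty,0]$.
\begin{enumerate}
\item For $r\ge r_*$, the eigenfunction bound $\|w(B)u|_H\|_{L^2(H)}\le C$ holds for all $M$ and all $C^r$ interior hypersurfaces if and only if $w(\sigma)=O(\sigma^{s_r})$ as $\sigma\to0^+$.
\item It holds for all $M$ and all smooth interior hypersurfaces if and only if $w(\sigma)=O(\sigma^s)$ for some $s>1/4$.
\item For any $L(h)=h^{-o(1)}$ there are a smooth $H\subset S^2\times\mathbb T^{d-2}$ and a sequence of eigenfunctions with $\|1_{[h^{1/2},1]}(B)B_+^{1/4}u|_H\|_{L^2(H)}\ge L(h)$.
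\end{enumerate}
\end{corol}

Part (2) removes the geometric hypotheses from \cite[Theorem 1]{G} and disproves the conjecture quoted above. Part (3) is incompatible with the logarithmic bound at $s=1/4$ stated for general $H$ in \cite[Theorem 2]{G}. No result of that paper is used below.

\begin{remark}
The case $s=1/2$ of \eqref{e:N} gives the second bound in \eqref{e:old} for $H\in C^{1,1}$, and replaces it by the sharp bound $Ch^{-(2-r)/(4r)}$ for $1<r<2$.
\end{remark}

\begin{remark}
We treat only the Laplacian, and not the pseudodifferential operators of \cite[Theorem 3]{G}. Nor do we study the power $1/4$ under additional geometric hypotheses on $H$.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{t:general}}
Following \cite{T,G}, we split $u$ into pieces $u_\theta$ according to the size $\theta$ of the normal velocity. Heuristically, a unit geodesic can cross a $C^r$ hypersurface about $\theta^{-1/(r-1)}$ times at angle $\theta$, and each crossing contributes $\theta^{-1}$ to $\|u_\theta\|^2_{L^2(H)}$. This suggests our main estimate,
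\begin{equation}\label{e:outline}
\sum_\theta\theta^{4s_r}\|u_\theta\|_{L^2(H)}^2\le C.
\end{equation}
We bound each term by a flux identity, and we sum over $\theta$ without loss by using a theorem of Ghisi--Gobbino \cite{GG} on roots of H\"older functions. The decomposition stops at $\theta=h^{\rho/2}$, where the unweighted bound $h^{-1/4}$ takes over. As a result, all cutoffs lie in a class $S_\delta$ with $\delta<1/2$. They also involve derivatives of the normal velocity along the flow, which lets us pass below the scale $B\sim h^{2/3}$.

We then show that $u_\theta|_H$ lies mostly in $|B|\le C\theta^2$. For this we use an integration by parts on $H$ which does not involve its curvature. The remainders in that formula account for the exponents $r+1/2$ and $r$ in Theorem \ref{t:general}.

\subsection{Organization of the paper}
Section \ref{s:prelim} fixes notation. Section \ref{s:unw} proves the unweighted bound for all $r>1$, and Section \ref{s:bands} proves \eqref{e:outline}. In Section \ref{s:H} we compare the normal velocity with $B$, and in Section \ref{s:sum} we deduce Theorem \ref{t:general}. Section \ref{s:opt} contains the examples.

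\section{Localization and symbols}\label{s:prelim}
\subsection{Reduction to a chart}
It suffices to prove Theorem \ref{t:general} for an arbitrary family $v=v(h)$ and small $h$. The spectral theorem and interior elliptic regularity give, near $H$,
\begin{equation}\label{e:qm}
\|(hD)^\gamma(P/h)^ju\|_{L^2}\le C_{\gamma j}\qquad\text{for all }\gamma,j.
\end{equation}
These bounds survive multiplication of $u$ by a cutoff, since $h^{-1}[P,\cdot]$ preserves semiclassical differential operators. We may therefore assume that $u$ satisfies \eqref{e:qm} and is supported in a chart in which
$$H=\{z=0\},\qquad z(x)=x_d-f(x'),$$
with $f\in C^r(\re^{d-1})$ compactly supported. Extend $g$ to $\re^d$ so that it is Euclidean outside a compact set. We write $\|\cdot\|$ and $\|\cdot\|_H$ for the $L^2$ norms on $\re^d$ and on $H$, and put
$$\Gamma_b=\{z=b\},\qquad \nu=\nabla z/|\nabla z|_g,\qquad \tn{w}=\sup_b\|w\|_{L^2(\Gamma_b)}.$$

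Let $p=|\xi|_g^2-1$ and $\Phi_t=\exp(tH_p)$, and let $\Op$ be the left semiclassical quantization. If $a$ is a polynomial in $\xi$ with continuous coefficients, then $\Op(a)$ is the differential operator with those coefficients on the left. By \eqref{e:qm} and ellipticity, $u=\Op(\chi_*)u+O_{C^\infty}(h^\infty)$ for some $\chi_*\in\Cc(T^*\re^d)$ supported over the chart. Let $K=\supp\chi_*$. We also fix $\chi\in\Cc((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$.

\subsection{Scales}
Put $\beta=r-1$, let $k$ be the integer with $k<\beta\le k+1$, and set
$$\alpha=\min(\beta,1),\qquad\eta=h^\alpha,\qquad\theta_0=h^{\rho/2},\qquad\delta=\frac{\max(\beta,1)}{2r}<\frac12.$$
An \emph{angle} is a number $\theta\in[c\theta_0,C]$, and $\tau$ always denotes $\theta^{1/\beta}$. We have
\begin{equation}\label{e:scales}
\begin{gathered}
\theta\tau=\theta^{4s_r},\qquad\theta_0^{4s_r}=h^{1/2},\qquad\min(\theta,\tau)\ge ch^\delta,\qquad h\le\eta\le\theta_0^2,\\
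\tau^{-1}\le\theta^2/h\quad\text{if }\theta\ge\theta_0.
\end{gathered}
\end{equation}
Let $S_\delta$ be the class of symbols with $|\partial^\gamma a|\le C_\gamma h^{-\delta|\gamma|}$. We use its standard calculus \cite[Chapter 4]{Z}. In particular, if $a\in S_\delta$ is supported in a fixed compact set, then
\begin{equation}\label{e:comm}
\tfrac ih[P,\Op(a)]=\Op(H_pa+h^{1-2\delta}a')+O(h^\infty),\qquad a'\in S_\delta,\quad\supp a'\subset\supp a.
\end{equation}

\subsection{The normal velocity}
Let $q=\nu(x)\cdot\xi$, so that $\Op(q)=-ih\partial_\nu$. Since $\nu\in C^\beta$, we can define
$$q_j=H_p^jq\quad(0\le j\le k),\qquad m_\theta=\tau^{-1}+\max_{1\le j\le k}\big(|q_j|/\theta\big)^{1/j},$$
where the maximum is zero if $k=0$. The function $m_\theta$ measures the rate at which $q/\theta$ changes along the flow.

Let $\nu_\ell$ be the mollification of $\nu$ at scale $\ell\le C$ by a kernel whose moments of orders $1,\dots,k$ vanish. Then $\partial^\gamma(\nu_\ell-\nu)$ for $|\gamma|\le k$, and $\partial^\gamma\nu_\ell$ for $|\gamma|>k$, are $O(\ell^{\beta-|\gamma|})$. In particular,
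\begin{equation}\label{e:moll}
|\nu_\ell-\nu|\le C\ell^\alpha,\qquad|\partial^\gamma\nu_\ell|\le C_\gamma\ell^{\alpha-|\gamma|}\quad(\gamma\ne0).
\end{equation}
Put $N_\theta=\nu_{c\tau}$, $q^\theta=N_\theta\cdot\xi$ and $q_j^\theta=H_p^jq^\theta$. Here $c$ is fixed so small that $|N_\theta-\nu|_g\le\min(\theta,1/2)$ and, on $K$,
\begin{equation}\label{e:approx}
|q_j^\theta-q_j|\le\tfrac12\theta\tau^{-j},\qquad0\le j\le k.
\end{equation}
We also have $|\partial^\gamma q_j^\theta|\le C(1+\theta\tau^{-j-|\gamma|})$ on $K$. Together with \eqref{e:scales}, \eqref{e:approx} and $\theta\tau^{-k-1}\ge c$, this gives
\begin{equation}\label{e:der}
|\partial^\gamma q_j^\theta|\le C_\gamma h^{-\delta|\gamma|}\theta m_\theta^j,\qquad0\le j\le k+1,\quad(j,\gamma)\ne(0,0).
\end{equation}

\section{The unweighted estimate}\label{s:unw}
We first extend H\"ormander's $L^2$ bound for oscillatory integrals to phases restricted to rough submanifolds. The proof is an induction on scales with summable losses, in the spirit of Bejenaru--Herr--Tataru \cite{BHT}.

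\begin{lemma}\label{l:osc}
Let $1<r\le2$, let $U\subset\re^n$ be a ball, and let $X,Y\in C^r(3U;\re^d)$. Let $\phi,a\in C^\infty(\re^{2d})$, with $\phi$ real. Suppose that $\Phi(x,y)=\phi(X(x),Y(y))$ satisfies $\|\partial_x\partial_y\Phi-I\|\le1/4$. Then for $\lambda\ge1$ the operator on $L^2(U)$ with kernel $e^{i\lambda\Phi(x,y)}a(X(x),Y(y))$ has norm at most $C\lambda^{-n/2}$. The constant is uniform for $X,Y,\phi,a$ in bounded sets.
\end{lemma}
\begin{proof}
Cutting off $a$ and expanding it in a Fourier series reduces us to $a=1$. Fix $0\le\omega\in\Cc(2U)$ equal to $1$ on $U$, and regard the operator as a map $T:L^2(U)\to L^2(\omega\,dx)$. For $R\le\lambda\diam U$ put
$$A(R)=\lambda^n\sup\{\|T1_S\|^2:\ S\subset U,\ \diam S\le R/\lambda\}.$$
By Cauchy--Schwarz, $A(R)\le CR^n$. Fix $1/r<\kappa_0<\kappa_1<\kappa_2<1$. We claim that for large $R$,
\begin{equation}\label{e:ind}
1+A(R)\le(1+CR^{-c})(1+A(R^{\kappa_2})).
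\end{equation}
Iteration then proves the lemma, since the product of the resulting factors is bounded.

Fix $S$ with $\diam S\le R/\lambda$ and a point $y_0\in S$. Let $X_\ell$ be the mollification of $X$ by an even kernel at scale $\ell=R^{-\kappa_0}$, and define $\Phi_\ell$ and $T_\ell$ using $X_\ell$. The vector $W=\lambda(Y(y)-Y(y_0))/R$ is bounded on $S$. Since $|X-X_\ell|\le C\ell^r$, we can write
$$\lambda(\Phi-\Phi_\ell)(x,y)=\lambda(\Phi-\Phi_\ell)(x,y_0)+E(x,W),\qquad|\partial_W^\gamma E|\le C_\gamma R\ell^r\le C_\gamma R^{-c}.$$
The first term does not affect norms. A Fourier expansion in $W$ gives $e^{\pm iE}=1+\sum_\mu e^\pm_\mu(x)e^{i\mu\cdot W}$ with $\sum_\mu\|e^\pm_\mu\|_\infty\le CR^{-c}$. Hence
\begin{equation}\label{e:compare}
\|T1_{S'}\|=(1+O(R^{-c}))\|T_\ell1_{S'}\|\qquad\text{for all }S'\subset S.
\end{equation}

Let $\mathcal K(y,y')$ be the kernel of $1_ST_\ell^*T_\ell1_S$. For large $R$ we have $\|\partial_x\partial_y\Phi_\ell-I\|\le1/2$, and $|\partial^\gamma X_\ell|\le C_\gamma\ell^{1-|\gamma|}$ for $\gamma\ne0$. Integration by parts in $x$ gives $|\mathcal K|\le C_J(1+\lambda\ell|y-y'|)^{-J}$ for all $J$. Choose a real $\chi_1\in\Cc(\re^n)$ with $\int\chi_1^2=1$ and $\diam\supp\chi_1\le1$. Put
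$$G(y-y')=\int\chi_1(\lambda R^{-\kappa_2}y-t)\chi_1(\lambda R^{-\kappa_2}y'-t)\,dt,\qquad G_1(y-y')=\chi(\lambda R^{-\kappa_1}|y-y'|),$$
and split $\mathcal K=\mathcal KG+\mathcal K(1-G)G_1+\mathcal K(1-G)(1-G_1)$.

The quadratic form of the first kernel at $w$ is $\int\|T_\ell1_S\chi_1(\lambda R^{-\kappa_2}\cdot-t)w\|^2dt$. By \eqref{e:compare}, its norm is at most $(1+CR^{-c})\lambda^{-n}A(R^{\kappa_2})$. The Fourier transform of $(1-G)G_1$ has $L^1$ norm $O(R^{\kappa_1-\kappa_2})$, so the second kernel has norm at most $CR^{\kappa_1-\kappa_2}\|T_\ell1_S\|^2$ and can be absorbed. By Schur's test, the third has norm at most
$$C_J(\lambda\ell)^{-n}R^{-(\kappa_1-\kappa_0)(J-n)}\le C\lambda^{-n}R^{-1}$$
for large $J$. Using \eqref{e:compare} once more gives \eqref{e:ind}.
\end{proof}

\begin{prop}\label{p:unw}
We have $\tn u\le Ch^{-1/4}$.
\end{prop}
\begin{proof}
We follow the $TT^*$ argument of \cite{BGT}. We may assume that $r\le2$, and we view the chart as part of a large torus with the metric $g$. By \eqref{e:qm},
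$$\|1_{[\lambda,\lambda+1]}(\sqrt{-\Delta_g})u\|\le C(1+|\lambda-h^{-1}|)^{-2}.$$
It is therefore enough to bound these projectors by $C\lambda^{1/4}$, for large $\lambda$, as maps into $L^2(\Gamma_b)$. Take an even $\chi_2\in\mathcal S$ with $\chi_2\ge1_{[-1,1]}$ and $\supp\hat\chi_2\subset(-\epsilon,\epsilon)$, where $\epsilon$ is small. We must show that the kernel of $\chi_2(\lambda-\sqrt{-\Delta_g})$ defines an operator of norm $O(\lambda^{1/2})$ on $L^2(\Gamma_b)$.

We recall the standard description of this kernel given by the Hadamard parametrix (see \cite{So}, and also \cite[Section 2.2]{WZ}). Write $D=d_g(x,y)$. The kernel is $O(\lambda^{d-1})$. Up to a bounded error it vanishes for $D\ge\epsilon$, and for $D\ge1/\lambda$ it equals
$$(\lambda/D)^{\frac{d-1}2}\sum_\pm a_\pm(x,y,\lambda)e^{\pm i\lambda D},\qquad|\partial_{x,y}^\gamma a_\pm|\le C_\gamma D^{-|\gamma|}.$$
The error and the region $D\le C/\lambda$ contribute $O(1)$. Split the rest smoothly into pieces with $D\sim L$, where $L\le C\epsilon$ is dyadic. Then localize $x$ and $y$ to balls of radius $c_1L$ centered on $\Gamma_b$, with $c_1$ small. Each ball interacts with boundedly many others, so it suffices to treat one pair.

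Choose affine coordinates in which, at the center of one ball, $g$ is Euclidean and $\Gamma_b$ is tangent to $\{x_d=0\}$. After dilation by $1/L$, the metric is $O(L)$ from Euclidean in $C^\infty$, and $\Gamma_b$ is a graph of $C^r$ norm $O(L^{r-1})$. Rotate so that the projections of the centers differ only in the first coordinate, and freeze $x_1$ and $y_1$. In the remaining $d-2$ variables, a constant multiple of the mixed Hessian of the rescaled distance is within $1/4$ of $I$, provided $c_1$ and $\epsilon$ are small. Apply Lemma \ref{l:osc}, which is trivial if $d=2$, and integrate in $x_1,y_1$. The norm of the piece is at most
$$C(\lambda/L)^{\frac{d-1}2}L^{d-1}(\lambda L)^{-\frac{d-2}2}=C(\lambda L)^{1/2}.$$
Summing over $L$ completes the proof.
\end{proof}

\section{Bands of normal velocity}\label{s:bands}
\subsection{A single band}
In the next two lemmas, $w=\Op(a)u$ with $a\in S_\delta$ supported in $K$. The functions $(hD)^\gamma w$ and $Pw$ have the same form, with symbols supported in $\supp a$.

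\begin{lemma}\label{l:bern}
Let $\theta$ be an angle and $c_0\in\re$. If $|q-c_0|\le\theta$ on $\supp a$, then for small $h$,
\begin{align}
\tn{\Op((q-c_0)^j\xi^\gamma)w}&\le C_{j\gamma}\theta^j\tn w+O(h^\infty),\label{e:b1}\\
\tn w^2&\le C(\theta/h)\|w\|^2+O(h^\infty).\label{e:b2}
\end{align}
The constants $C_{j\gamma},C$ do not depend on $a$, on $c_0$, or on the lower bound for $\theta/\theta_0$.
\end{lemma}
\begin{proof}
For $\zeta\in\Cc(\re)$, the operator $Z=\Op(\zeta((q^\theta-c_0)/\theta))$ is given by
$$Zw(x)=\frac\theta{2\pi h}\int\hat\zeta(\theta t/h)e^{-itc_0/h}w(x+tN_\theta(x))\,dt.$$
Since $\theta\ge ch^\delta$, the region $|t|>h^{1/2}$ contributes $O(h^\infty)$. The field $N_\theta$ is uniformly transverse to $\Gamma_b$ and $h^{1/2}|\nabla N_\theta|\to0$. So the map $(x,t)\mapsto x+tN_\theta(x)$ has Jacobian bounded below on $\Gamma_b\times[-h^{1/2},h^{1/2}]$. It is also injective. Indeed, if $(x,t)$ and $(y,t')$ have the same image, then $x-y+(t-t')N_\theta(x)=o(|x-y|)$, while $x-y$ is tangent to $\Gamma_b$ up to $o(|x-y|)$. Since $|z(x+tN_\theta(x))-b|\le C|t|$, Cauchy--Schwarz and a change of variables give
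\begin{equation}\label{e:Z}
\|Zw\|_{L^2(\Gamma_b)}^2\le C\frac\theta h\int\la\theta(z-b)/h\ra^{-2}|w|^2dx+O(h^\infty).
\end{equation}
The main term is bounded both by $C\tn w^2$ and by $C(\theta/h)\|w\|^2$.

Take $\zeta(y)=y^i\chi(y/2)$. By \eqref{e:approx}, $\theta^iZw=\Op((q^\theta-c_0)^i)w+O(h^\infty)$. The case $i=0$ proves \eqref{e:b2}, and in general we get \eqref{e:b1} with $\gamma=0$ and $q^\theta$ in place of $q$. Next, up to $O(h^\infty)$, $(hD)^\gamma w$ is the convolution of $w$ with a Schwartz kernel at scale $h$. It therefore satisfies \eqref{e:Z} with $\theta=1$, which proves \eqref{e:b1} for $j=0$. For the general case, write $q-c_0=(q^\theta-c_0)+(\nu-N_\theta)\cdot\xi$, expand, and combine these two bounds.
\end{proof}

\begin{lemma}\label{l:flux}
There is $\epsilon_0>0$ such that, if $|c_0|$ is an angle and $|q-c_0|\le\epsilon_0|c_0|$ on $\supp a$, then
$$|c_0|\,\tn w^2\le Ch^{-1}\|Pw\|\|w\|+O(h^\infty).$$
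\end{lemma}
\begin{proof}
The imaginary part of Green's formula on $\{z<b\}$ gives
$$\Big|\operatorname{Re}\int_{\Gamma_b}(\Op(q)w)\bar w\Big|\le h^{-1}\|Pw\|\|w\|.$$
Hence, by \eqref{e:b1},
$$|c_0|\|w\|_{L^2(\Gamma_b)}^2\le h^{-1}\|Pw\|\|w\|+C\epsilon_0|c_0|\,\tn w^2+O(h^\infty).$$
Take the supremum over $b$ and choose $C\epsilon_0\le1/2$.
\end{proof}

\subsection{Averaging along the flow}
\begin{lemma}\label{l:avg}
Let $e_i$ be finitely many symbols, uniformly bounded in $S_\delta$ and supported in $K$. Let $\omega_i\ge0$ satisfy $\sum\omega_i\le h^{-C}$, and put $W=\sum\omega_i1_{\supp e_i}$. If $\int_0^1W\circ\Phi_t\,dt\le C$ everywhere, then $\sum\omega_i\|\Op(e_i)u\|^2\le C$. The same holds with $h^{-1}Pu$ in place of $u$.
\end{lemma}
\begin{proof}
We may use Lebesgue measure. Taking enough terms in the composition formula, we have $\sum\omega_i\Op(e_i)^*\Op(e_i)=\Op(e)+O(h)$ with $|\partial^\gamma e|\le C_\gamma h^{-\delta|\gamma|}W$. By hypothesis,
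$$\bar e=\int_0^1e\circ\Phi_t\,dt,\qquad G=\int_0^1(1-t)\,e\circ\Phi_t\,dt$$
are bounded in $S_\delta$. Since $e=\bar e-H_pG$, \eqref{e:comm} gives $\Op(e)=-\frac ih[P,\Op(G)]+O_{L^2\to L^2}(1)$. The claim follows because $Pu$ and $P^*u$ are $O(h)$ by \eqref{e:qm}. The function $h^{-1}Pu$ also satisfies \eqref{e:qm}.
\end{proof}

Define
$$\Theta=\max_{0\le j\le k}\big(h^j|q_j|\big)^{1/(2j+1)}.$$
In sums, $\theta$ now runs over $\theta_0,2\theta_0,4\theta_0,\dots$, up to the first value exceeding $2\sup_K\Theta$. Let
$$R_{\theta_0}=K\cap\{\Theta\le3\theta_0\},\qquad R_\theta=K\cap\{\theta/4\le\Theta\le3\theta\}\quad(\theta>\theta_0).$$
These sets have bounded overlap. By \eqref{e:scales} and the boundedness of the $q_j$,
\begin{equation}\label{e:mbar}
|q|\le3\theta,\quad m_\theta\le C\bar m_\theta\quad\text{on }R_\theta,\qquad\text{where }\bar m_\theta=\min(\theta^2/h,\ \theta^{-1}+\tau^{-1}).
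\end{equation}

We need the following consequence of \cite[Theorem 2.2]{GG}, which sharpens a lemma of Colombini--Jannelli--Spagnolo \cite{CJS}. \emph{If $b>1$ and $Q$ is real and bounded in $C^b([0,1])$, then $(|Q|^{1/b})'$ is bounded in $L^{1+\kappa}(0,1)$ for each $0\le\kappa<1/(b-1)$.}

\begin{lemma}\label{l:dyn}
With $\kappa=1/\beta$, we have everywhere
$$\int_0^1\sum_\theta\big((\tau m_\theta)^{1+\kappa}1_{R_\theta}\big)\circ\Phi_t\,dt\le C.$$
\end{lemma}
\begin{proof}
If $k=0$, then $\tau m_\theta=1$ and the claim is clear. Let $k\ge1$ and let $Q(t)$ be the value of $q$ along a trajectory meeting $K$. Then $Q$ is bounded in $C^\beta$. Put $l_i=|Q^{(i)}|^{1/(\beta-i)}$ for $i\le k$. For $i<k$ put
$$G_i=(\beta-i)|l_i'|=(l_{i+1}/l_i)^{\beta-i-1}\quad\text{where }l_i\ne0,$$
and $G_i=0$ elsewhere. The result just quoted, applied to $Q^{(i)}$, bounds $G_i$ in $L^{1+\kappa}$.

Let $1\le j\le k$. Outside a countable set of times, $l_j\ne0$ implies $l_i\ne0$ for all $i<j$. At such a time, if the trajectory is in $R_\theta$, then $l_0\le C\tau$ and
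$$\tau\big(|Q^{(j)}|/\theta\big)^{1/j}=(l_j/\tau)^{\frac{\beta-j}j}\le C(l_j/l_0)^{\frac{\beta-j}j}=C\prod_{i<j}G_i^{\frac{\beta-j}{j(\beta-i-1)}}.$$
Each of the $j$ exponents in the product is at most $1/j$. Hence $\tau m_\theta\le C(1+\sum G_i)$ at almost every time spent in $R_\theta$. The lemma follows from the bounded overlap of the $R_\theta$.
\end{proof}

\subsection{Summing the bands}
We call a family of symbols $a_\theta$ \emph{admissible} if $\supp a_\theta\subset R_\theta$ and
\begin{equation}\label{e:adm}
|\partial^\gamma a_\theta|\le C_\gamma h^{-\delta|\gamma|},\qquad|\partial^\gamma H_pa_\theta|\le C_\gamma h^{-\delta|\gamma|}m_\theta.
\end{equation}
For a number $m\ge\tau^{-1}$, put $y_j^{\theta,m}=q_j^\theta/(\theta m^j)$, $0\le j\le k$. By \eqref{e:der}, these functions satisfy \eqref{e:adm} wherever $|q|\le C\theta$ and $m_\theta\le Cm$. So does any fixed smooth function of them.

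\begin{prop}\label{p:bands}
If $a_\theta$ is admissible and $w_\theta=\Op(a_\theta)u$, then
$$\sum_{\theta>\theta_0}\theta^{4s_r}\tn{w_\theta}^2+\sum_{\theta\ge\theta_0}\theta^{4s_r}\frac{\tn{Pw_\theta}^2}{h\theta^2\bar m_\theta}\le C.$$
\end{prop}
\begin{proof}
For $n\ge0$ let $m=2^n/\tau$ and $Y_n=\prod_{j=1}^k\chi(y_j^{\theta,m})$, and put $Y_{-1}=0$. By \eqref{e:approx}, $Y_n=1$ where $m_\theta\le m/2$, and $m_\theta\le4m$ on $\supp Y_n$. Thus $a_\theta$ is the sum of $O(\log h^{-1})$ symbols $a_\theta(Y_n-Y_{n-1})$, supported where $m/4\le m_\theta\le4m$. Split each of them further by a partition of unity in $q^{\epsilon_1\theta}/\theta$, with $\epsilon_1$ small and fixed. This gives boundedly many pieces $a_{\theta ni}$, and we can arrange that $q$ varies by at most $\epsilon_0\theta/4$ on the support of each. We discard the pieces which vanish.

By the observation after \eqref{e:adm}, $a_{\theta ni}$ and $m^{-1}H_pa_{\theta ni}$ are bounded in $S_\delta$. For $w=w_{\theta ni}=\Op(a_{\theta ni})u$, formula \eqref{e:comm} gives
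$$h^{-1}Pw=\Op(a_{\theta ni})h^{-1}Pu+m\Op(a_{\theta ni}')u+O(h^\infty),$$
where $a'_{\theta ni}$ is bounded in $S_\delta$ and supported in $\supp a_{\theta ni}$. Put
$$\mathcal E_{\theta ni}=m\|w\|^2+m^{-1}h^{-2}\|Pw\|^2.$$
Since $\tau m_\theta\sim2^n$ on these supports, Lemma \ref{l:dyn} allows us to apply Lemma \ref{l:avg} with weights $2^{(1+\kappa)n}$. We obtain
\begin{equation}\label{e:energy}
\sum_{\theta,n,i}2^{\kappa n}\tau\mathcal E_{\theta ni}\le C.
\end{equation}

We claim that $\theta\tn w^2\le C\mathcal E_{\theta ni}+O(h^\infty)$ for $\theta>\theta_0$. If $m\ge10^{-3}\theta^2/h$, this follows from \eqref{e:b2}. Otherwise, for $j\ge1$,
$$h^j|q_j|\le\theta(4hm)^j<(\theta/4)^{2j+1}\qquad\text{on }\supp a_{\theta ni}.$$
Hence $|q|=\Theta\ge\theta/4$ there, and the claim follows from Lemma \ref{l:flux}, with $c_0$ any value of $q$ on the support. Cauchy--Schwarz in $n$ now gives
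$$\theta\tau\tn{w_\theta}^2\le C\sum_{n,i}2^{\kappa n}\tau\mathcal E_{\theta ni}+O(h^\infty).$$
Similarly, for $\theta\ge\theta_0$, \eqref{e:b2} and the bound $m\le C\bar m_\theta$ from \eqref{e:mbar} give
$$\theta\tau\frac{\tn{Pw_\theta}^2}{h\theta^2\bar m_\theta}\le\frac{C\tau\|Pw_\theta\|^2}{h^2\bar m_\theta}+O(h^\infty)\le C\sum_{n,i}2^{\kappa n}\tau\mathcal E_{\theta ni}+O(h^\infty).$$
Sum over $\theta$, using \eqref{e:energy} and $\theta\tau=\theta^{4s_r}$.
\end{proof}

We now decompose $u$. Let $X_\theta=\prod_{j=0}^k\chi(y_j^{\theta,\theta^2/h})$. By \eqref{e:scales} and \eqref{e:approx}, on $K$ it equals $1$ where $\Theta\le\theta/2$ and vanishes where $\Theta\ge3\theta$. From now on we use the admissible family
$$a_{\theta_0}=\chi_*X_{\theta_0},\qquad a_\theta=\chi_*(X_\theta-X_{\theta/2})\quad(\theta>\theta_0),$$
and put $u_\theta=\Op(a_\theta)u$. Then $u=\sum u_\theta+O(h^\infty)$. Propositions \ref{p:unw} and \ref{p:bands} give
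$$\tn{u_{\theta_0}}\le Ch^{-1/4}+C\sum_{\theta>\theta_0}\theta^{-2s_r}\le C\theta_0^{-2s_r}.$$
Therefore, setting
$$c_\theta=\tn{u_\theta}+\theta^{-1}(h\bar m_\theta)^{-1/2}\tn{Pu_\theta}+h,\qquad b_\theta=\theta^{2s_r}c_\theta,$$
we have
\begin{equation}\label{e:l2}
\sum_\theta b_\theta^2\le C.
\end{equation}
The term $h$ in $c_\theta$ absorbs $O(h^\infty)$ errors, and \eqref{e:b1} becomes
\begin{equation}\label{e:basic}
\begin{aligned}
\tn{\Op(q^j\xi^\gamma)u_\theta}&\le C\theta^jc_\theta,\\
\tn{\Op(q^j\xi^\gamma)Pu_\theta}&\le C\theta^{j+1}(h\bar m_\theta)^{1/2}c_\theta\le C\theta^{j+2}c_\theta.
\end{aligned}
\end{equation}

\section{Localization in the spectrum of $\Delta_H$}\label{s:H}
\begin{lemma}\label{l:id}
If $w$ is smooth and supported in the chart, then $Bw=\Op(q^2)w+(2-B)e$ in $H^{-1}(H)$, where
$$\|e\|_H\le C\Big(\|Pw\|_H+\eta\sum_{|\gamma|\le1}\|\Op(q\xi^\gamma)w\|_H+(\eta^2+h)\sum_{|\gamma|\le2}\|(hD)^\gamma w\|_H\Big).$$
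\end{lemma}
\begin{proof}
Let $N=\nu_h/|\nu_h|_g$. By \eqref{e:moll}, $|N-\nu|+h|\nabla N|\le C\eta$. As both fields have unit length, $\la N,\nu\ra=1+O(\eta^2)$. For a smooth vector field $X$, the field
$$Z_X=(\dv X)N-(\dv N)X+\nabla_XN-\nabla_NX$$
is divergence free. Take $X=\nabla w$ and let $\varphi$ be smooth. Then $Z_{\varphi X}=\varphi Z_X+(X\varphi)N-(N\varphi)X$ has zero flux through $H$. This says that the tangent field
$$T=\la N,\nu\ra X-\la X,\nu\ra N$$
satisfies $\dv_HT=\la Z_X,\nu\ra$ weakly. If $N^\top$ is the tangential part of $N$, then $T=\la N,\nu\ra\nabla_Hw-(\partial_\nu w)N^\top$. Hence
$$|\nabla_Hw-T|\le C(\eta^2|\nabla w|+\eta|\partial_\nu w|).$$
Since $\la\nabla_XN,N\ra=0$, we also have
\begin{align*}
h^2\la Z_X,\nu\ra={}&-\la N,\nu\ra(w+Pw)-h^2(\dv N)\partial_\nu w\\
&+h^2\la\nabla_XN,\nu-N\ra-h^2\nabla^2w(N,\nu).
\end{align*}
The last term is $\Op(q^2)w+\Op(q\,(N-\nu)\cdot\xi)w+O(h^2|\nabla w|)$. It follows that $Bw=\Op(q^2)w+e_1+h\dv_He_2$, where $e_1$ and $e_2=h(\nabla_Hw-T)$ obey the stated bound. Finally, $2-B=1-h^2\Delta_H$, so $(2-B)^{-1}$ and $(2-B)^{-1}h\dv_H$ have norm at most $1$ on $L^2$.
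\end{proof}

Let $E_\sigma=1_{\{|B|\ge\sigma\}}$ for $0<\sigma\le1$. In the notation of Lemma \ref{l:id}, the spectral theorem gives
\begin{equation}\label{e:tail}
\|E_\sigma w\|_H\le\sigma^{-1}\big(\|E_\sigma\Op(q^2)w\|_H+3\|e\|_H\big).
\end{equation}

\begin{lemma}\label{l:high}
Let $\theta^2\le\sigma\le1$.
\begin{enumerate}
\item[(a)] $\|E_\sigma u_\theta\|_H\le C\theta^2\sigma^{-1}c_\theta$.
\item[(b)] If $r\le2$ or $\theta\ge h^{1/3}$, then for $j=1,2$,
$$\|E_\sigma\Op(q^j)u_\theta\|_H\le C\big(\theta^{j+2}\sigma^{-1}+\theta^{j-1}(h/\sigma)^\alpha\big)c_\theta.$$
\item[(c)] If $r\le4/3$, then $\|E_\sigma u_\theta\|_H\le C(\theta^4\sigma^{-2}+\eta\theta\sigma^{-r})c_\theta+C\theta_0\sigma^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{e:tail}, \eqref{e:basic} and $h\le\eta\le\theta^2$.

For (b), let $\ell=h/\sigma$, $N=\nu_\ell$ and $\epsilon=\sigma\ell^\alpha$. If $r\le2$ then $\ell\le\tau$, and if $\theta\ge h^{1/3}$ then $\ell\le\theta$. In either case $\ell^\alpha\le\theta$, and so $h\le\epsilon\le\theta$. By \eqref{e:moll}, $|(h\partial)^\gamma N|\le C_\gamma\epsilon$ for $\gamma\ne0$, and \eqref{e:basic} remains true when any of the factors $q$ is replaced by $N\cdot\xi$. The smooth function $w=\Op((N\cdot\xi)^j)u_\theta$ satisfies
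\begin{equation}\label{e:wq}
\|w-\Op(q^j)u_\theta\|_H\le C\ell^\alpha\theta^{j-1}c_\theta.
\end{equation}
When $P$, $\Op(q^2)$ or $(hD)^\gamma$ is applied to $w$, each term in which $N$ is differentiated is $O(\epsilon\theta^{j-1}c_\theta)$ in $L^2(H)$. Commuting $P$ with the $j$ derivatives in $w$ produces terms of size $O(h\theta^{j-1}c_\theta)$, since each factor $N\cdot\xi$ that is lost yields a factor $h$. Thus
$$\|Pw\|_H+\|\Op(q^2)w\|_H\le C(\theta^{j+2}+\epsilon\theta^{j-1})c_\theta,\qquad\|(hD)^\gamma w\|_H\le C\theta^jc_\theta.$$
Now (b) follows from \eqref{e:tail}, \eqref{e:wq} and $h\le\eta\le\theta^2$.

For (c), note that $\bar m_\theta\le C/\tau$ and $c_\theta\le C(\theta\tau)^{-1/2}$. So \eqref{e:basic} gives $\|Pu_\theta\|_H\le Ch^{1/2}/\tau\le C\theta_0$. Also $\eta^2+h\le2\eta\theta$. The remainder in Lemma \ref{l:id} for $w=u_\theta$ is therefore $O(\eta\theta c_\theta+\theta_0)$. Insert this, and (b) with $j=2$, into \eqref{e:tail}.
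\end{proof}

When $r\ge2$, the critical weight in \eqref{e:N} has a nonpositive power. We then need an estimate on the region $|B|\ll\theta^2$ as well. Put $\theta_1=h^{\rho'/2}=\max(\theta_0,h^{1/3})$.

\begin{lemma}\label{l:low}
Let $r\ge2$ and let $C_1$ be large. After enlarging $c_\theta$, with \eqref{e:l2} preserved, we have
$$\|1_{\{|B|\le2\sigma\}}\Op(q)u_\theta\|_H\le C\sigma^{1/2}c_\theta\qquad\text{for }\theta\ge C_1\theta_1,\quad\theta_1^2\le\sigma\le\theta^2.$$
\end{lemma}
\begin{proof}
The terms with $j\ge1$ in $\Theta$ are $O(h^{1/3})$. Hence on $R_\theta$ we have $|q|\ge\theta/4$, and $\tilde q=q^{\theta_1}$ satisfies $|\tilde q|\ge\theta/8$. Since $\beta\ge1$, we have $\theta_1m_{\theta_1}\le\theta m_\theta$. So \eqref{e:der} shows that $\tilde a_\theta=\theta a_\theta/\tilde q$ is admissible. The components of $h^\delta\partial_x\tilde a_\theta$ are admissible too, because $[H_p,\partial_{x_i}]$ is a smooth vector field. By Proposition \ref{p:bands}, we can enlarge $c_\theta$ so that \eqref{e:basic} also holds for
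$$w=\Op(\tilde a_\theta)u,\qquad w'=\Op(h^\delta\partial_x\tilde a_\theta)u.$$

Apply $\Op(q)$ to the identity $\Op(\tilde q)w=\theta u_\theta-ih^{1-\delta}N_{\theta_1}\cdot w'$. Using $|\nabla N_{\theta_1}|\le C$, $|N_{\theta_1}-\nu|\le C\theta_1$ and $h^{1-\delta}\le\theta_1$, we find
$$\|\theta\Op(q)u_\theta-\Op(q^2)w\|_H\le C\theta_1\theta c_\theta.$$
Next, $h\bar m_\theta\le Ch/\theta\le C\theta_1^2$ and $\eta=h$. So the remainder $e$ in Lemma \ref{l:id} for $w$ is $O(\theta_1\theta c_\theta)$. Projecting $\Op(q^2)w=Bw-(2-B)e$ to $\{|B|\le2\sigma\}$ bounds the norm in the statement by $C(\sigma/\theta+\theta_1)c_\theta\le C\sigma^{1/2}c_\theta$.
\end{proof}

\section{Summation and the proof of Theorem \ref{t:general}}\label{s:sum}
Since $h^\rho\le\Lambda_\rho\le2$, and likewise for $\rho'$, it suffices to prove \eqref{e:D} for $s=\min(s_r,r+1/2)$ and \eqref{e:N} for $s=\min(s_r,r)$. In both cases the claimed bound is $CA$, where
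$$A=\theta_0^{2(s-s_r)}\ge1,\qquad\theta^{2s}c_\theta\le Ab_\theta.$$
Let $\Pi_\sigma=1_{[\sigma,2\sigma)}(\Lambda_\rho)$ for $\sigma=h^\rho,2h^\rho,4h^\rho,\ldots\le2$, with $\rho'$ in place of $\rho$ for \eqref{e:N}. We estimate $\Pi_\sigma u_\theta$ and $\Pi_\sigma\Op(q)u_\theta$ by Lemma \ref{l:high} when $\sigma\ge2\theta^2$, using $\Pi_\sigma=\Pi_\sigma E_{\sigma/2}$. For other $\sigma$ we use \eqref{e:basic} unless stated otherwise. Put $\mu=\min(\sigma/\theta^2,\theta^2/\sigma)$. By \eqref{e:l2} and Young's inequality,
\begin{equation}\label{e:young}
\sum_\sigma\Big(\sum_\theta\mu^cb_\theta\Big)^2\le C\qquad\text{for each }c>0.
\end{equation}
The $\Pi_\sigma$ are orthogonal, so in each case below it is enough to obtain a bound that is square summable in $\sigma$.

\subsection{Dirichlet data}
If $r>4/3$, then $s=s_r<1$. Lemma \ref{l:high}(a) gives $\sigma^s\|\Pi_\sigma u_\theta\|_H\le C\mu^cb_\theta$ with $c=\min(s,1-s)$, and \eqref{e:young} proves \eqref{e:D}.

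If $r\le4/3$, then $1\le s<2$, $\eta=\theta_0^{2r}$ and $\sum\theta c_\theta\le C\theta_0^{1-2s_r}$. Lemma \ref{l:high}(c) gives
$$\sigma^s\|\Pi_\sigma u\|_H\le CA\sum_\theta\mu^{2-s}b_\theta+C\sigma^{s-r}\theta_0^{2r+1-2s_r}+C\theta_0\log h^{-1}.$$
The middle term equals $CA\sigma^{1/2}(\theta_0^2/\sigma)^{r+1/2-s}$, which is at most $CA\sigma^{1/2}$. There are $O(\log h^{-1})$ values of $\sigma$, so \eqref{e:young} again proves \eqref{e:D}.

\subsection{Neumann data}
If $r<2$, then $\rho'=\rho$, $1/2<s\le5/4$, $\eta=\theta_0^{2r}$ and $\sum c_\theta\le C\theta_0^{-2s_r}$. Lemma \ref{l:high}(b) with $j=1$ gives
$$\sigma^{s-1/2}\|\Pi_\sigma\Op(q)u\|_H\le CA\sum_\theta\mu^cb_\theta+CA\sigma^{1/2}(\theta_0^2/\sigma)^{r-s},$$
where $c=\min(s-1/2,3/2-s)$. Since $s\le r$, this proves \eqref{e:N}.

Finally let $r\ge2$, so that $s=s_r\le1/2$. The terms with $\theta<C_1\theta_1$ contribute at most
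$$C\sum_{\theta<C_1\theta_1}\theta_1^{2s-1}\theta c_\theta=C\sum_{\theta<C_1\theta_1}(\theta/\theta_1)^{1-2s}b_\theta\le C.$$
Here the sum is geometric if $r>2$, and has boundedly many terms if $r=2$, when $\theta_1=\theta_0$. For $\theta\ge C_1\theta_1$ we have
$$\sigma^{s-1/2}\|\Pi_\sigma\Op(q)u_\theta\|_H\le C\mu^sb_\theta.$$
For $\sigma\ge2\theta^2$ this follows from Lemma \ref{l:high}(b) and $h\le\theta^3$. For $\sigma\le\min(\theta^2,1/2)$ it follows from Lemma \ref{l:low}. In the remaining range $\sigma\sim\theta^2$, and \eqref{e:basic} applies. Now \eqref{e:young} completes the proof of Theorem \ref{t:general}.\qed

\section{Optimality of the powers and the thresholds}\label{s:opt}
It suffices to work on $S^2$, since we can then take products with $\mathbb T^{d-2}$. In longitude and latitude $(x,y)$ the metric is $\cos^2y\,dx^2+dy^2$. We use the highest weight harmonics
$$u=c_nh^{-1/4}e^{inx}\cos^ny,\qquad h^{-2}=n(n+1),\qquad c\le c_n\le C.$$
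Let $F\in C^r$ be supported in $[0,1]$, with $|F|+|F'|\le1/10$. The unit speed curve
$$y=F(t),\qquad x=x(t)=\int_0^t\frac{\sqrt{1-F'^2}}{\cos F}$$
closes up along the equator to a $C^r$ hypersurface $H$. On it,
\begin{equation}\label{e:curve}
B=1+h^2\partial_t^2,\qquad h\partial_\nu u=-hn\Big(\frac{iF'}{\cos F}+\sqrt{1-F'^2}\tan F\Big)u.
\end{equation}
We obtain lower bounds by duality. If $J$ is an interval and $1_{\re\setminus J}(B)\varphi=O(h^\infty)$, then for $w=u$ or $w=h\partial_\nu u$,
\begin{equation}\label{e:dual}
\|1_J(B)w\|_H\|\varphi\|_H\ge|\la w,\varphi\ra|-O(h^\infty).
\end{equation}
In the next two lemmas $I\subset(0,1)$ is a fixed open interval, $0\le\omega\in\Cc(I)$ is not identically zero, and $h$ is small. The constants do not depend on the values of $F$ outside $I$.

\subsection{Many crossings}
\begin{lemma}\label{l:ex1}
Let $h^\rho\le\sigma\le h^{\rho_1}$, $\theta=\sigma^{1/2}$ and $\tau=\theta^{1/(r-1)}$. If $F=\tau^r\sin(t/\tau)$ on $I$, then \eqref{e:low1} holds with a constant $c>0$ in place of $\epsilon(h)$.
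\end{lemma}
\begin{proof}
Put $a=\omega\chi(4h^{-1/2}F)$. Since $\tau^r\ge h^{1/2}$, both $\int a$ and $\int a^2$ are comparable to $h^{1/2}\tau^{-r}$. On $\supp a$,
$$\tfrac34\sigma\le F'^2\le\sigma,\qquad1-(hnx')^2=F'^2+O(h),\qquad|u|\ge ch^{-1/4}.$$
So if $1-h^2\lambda^2\notin[\sigma/2,2\sigma]$, then $|\lambda-nx'|\ge c\sigma(n+|\lambda|)$ there. The $j$th derivatives of $a$, $F'/\theta$ and $(x'-1)/\sigma$ are $O((\theta h^{-1/2})^j)$. In $\int ae^{inx-i\lambda t}dt$, each integration by parts therefore gains a factor
$$Ch^{1/2}\theta^{-1}\la h\lambda\ra^{-1}\le Ch^{1/(2r)}\la h\lambda\ra^{-1}.$$
Thus \eqref{e:dual} applies with $J=[\sigma/2,2\sigma]$ and $\varphi=ae^{inx}$. It gives
$$\|1_J(B)u\|_H\ge ch^{-1/4}(h^{1/2}\tau^{-r})^{1/2}=c\sigma^{-s_r}.$$
It also applies with $\varphi=\theta^{-1}F'ae^{inx}$. In that case \eqref{e:curve} gives $|\operatorname{Im}\la h\partial_\nu u,\varphi\ra|\ge c\theta h^{-1/4}\int a$, which yields the second bound.
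\end{proof}

\subsection{Ripples at the scale of the wavelength}
\begin{lemma}\label{l:ex2}
Let $\tau=h^{1/(2r)}$ and $F_0=h^{1/2}\sin(t/\tau)$. If $F=F_0+2h^r\sin(t/(2h))$ on $I$, then \eqref{e:low2} holds with a constant $c>0$ in place of $\epsilon(h)$.
\end{lemma}
\begin{proof}
Write $\phi=t/(2h)$ and recall that $\beta=r-1$. We have $F_0'=\theta_0\cos(t/\tau)$, and both $h^\beta$ and $h^{1/2}$ are $o(\theta_0)$. On $I$,
$$x'(t)=\mathcal X(t,\phi),\qquad\mathcal X(t,\phi)=\frac{\sqrt{1-(F_0'+h^\beta\cos\phi)^2}}{\cos(F_0+2h^r\sin\phi)}.$$
Let $\bar{\mathcal X}(t)=1+o(1)$ be the mean of $\mathcal X$ in $\phi$. Then
$$\mathcal X-\bar{\mathcal X}=-h^\beta F_0'\cos\phi+o(h^\beta\theta_0),\qquad\partial_t^j(\mathcal X-\bar{\mathcal X})=O(h^\beta\theta_0\tau^{-j}),$$
where $\partial_t$ is taken at fixed $\phi$. Let $\mathcal X_1,\mathcal X_2$ be the successive primitives of $\mathcal X-\bar{\mathcal X}$ in $\phi$ with mean zero. Then
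$$\frac d{dt}\big(2h\mathcal X_1-4h^2\partial_t\mathcal X_2\big)=\mathcal X-\bar{\mathcal X}-4h^2\partial_t^2\mathcal X_2.$$
Since $h=o(\tau^2)$, there is a primitive $x_0$ of $\bar{\mathcal X}$ with $x=x_0-2h^rF_0'\sin\phi+o(h^r\theta_0)$. Also $\cos^nF=(1+O(h^{\beta+1/2}))\cos^nF_0$. Put $U=c_nh^{-1/4}\cos^nF_0$, which is comparable to $h^{-1/4}$. Using \eqref{e:curve}, we get
\begin{align*}
u&=Ue^{inx_0}\big(1+h^\beta F_0'(e^{-i\phi}-e^{i\phi})+o(h^\beta\theta_0)\big),\\
h\partial_\nu u&=Ue^{inx_0}\big(V-ih^\beta\cos\phi+o(h^\beta)\big),
\end{align*}
where $V$ is the factor multiplying $u$ in \eqref{e:curve}, computed with $F_0$.

Each derivative of $U$, $V$, $F_0'$ or $\bar{\mathcal X}$ costs at most $C/\tau$, and $h/\tau\le h^{1/2}$. Integration by parts shows that
$$\varphi_1=\omega\cos(t/\tau)e^{inx_0-i\phi},\qquad\varphi_2=\omega e^{inx_0-i\phi}$$
have frequency $(1+o(1))/(2h)$ up to $O(h^\infty)$. So \eqref{e:dual} applies to them with $J=[1/2,1]$. In the same way, terms with a factor $e^{i\phi}$ or $e^{2i\phi}$ are negligible in the pairings, and
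\begin{align*}
\la u,\varphi_1\ra&=h^\beta\theta_0\Big(\int U\omega\cos^2(t/\tau)\,dt+o(h^{-1/4})\Big),\\
\la h\partial_\nu u,\varphi_2\ra&=-\tfrac i2h^\beta\Big(\int U\omega\,dt+o(h^{-1/4})\Big).
\end{align*}
These have sizes $h^{r-3/4-1/(2r)}$ and $h^{r-5/4}$, as required.
\end{proof}

\subsection{A single hypersurface}
We now place arcs adapted to different frequencies on one curve. Wang--Zhang \cite{WZ} use a gluing of this kind for a problem in codimension two.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Choose $\omega_i\in\Cc((0,1);[0,1])$, $i\ge1$, supported in disjoint intervals, with $\omega_i=1$ on an open interval $I_i$. Let $F_{2j-1}$ and $F_{2j}$ be the profiles $F$ of Lemma \ref{l:ex1} (with $\sigma=h^{\rho_1}$) and Lemma \ref{l:ex2} for $h=h_j$. As $h_j\to0$, the derivatives of $\omega_iF_i$ of order less than $r$ tend to zero, and its $C^r$ norm is eventually bounded by a constant depending only on $r$. So if the $h_j$ are small enough, $F=\sum\omega_iF_i$ lies in $C^r$ and satisfies $|F|+|F'|\le1/10$. We also take $h_j$ so small that the two lemmas apply on $I_{2j-1}$ and $I_{2j}$, with constants larger than $\epsilon(h_j)$.
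\end{proof}

\begin{proof}[Proof of Corollary \ref{c:weights}]
Sufficiency in (1) and (2) follows from \eqref{e:D}, since $s_r\to1/4$ as $r\to\infty$. For the remaining claims we glue as above, using only Lemma \ref{l:ex1}. Let $c(I_j)$ denote its constant on $I_j$.

If $w(\sigma)\sigma^{-s_r}$ is unbounded as $\sigma\to0^+$, there are arbitrarily small $\sigma_j$ with $c(I_j)w(\sigma_j/2)\sigma_j^{-s_r}\ge j$. Choose $h_j$ with $h_j^\rho\le\sigma_j\le h_j^{\rho/2}$. Then $\|w(B)u\|_H\ge j$ for $h=h_j$, which proves (1).

For (2), make the same choice with $r=j+1$ on $I_j$. Taking $\sigma_j$ small ensures that $\|\omega_jF_j\|_{C^j}\le2^{-j}/20$, so $F$ is smooth. For (3), again use $r=j+1$ on $I_j$, now with $\sigma_j=h_j^{1/3}$. The norm in question is at least $\frac12c(I_j)h_j^{-1/(12j)}$, and this exceeds $L(h_j)$ once $h_j$ is small enough.
\end{proof}

\end{document}
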